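\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dn}{2^{\omega}}
\newcommand{\rL}{\mathbf{L}}
\newcommand{\Eo}{\mathsf{E}_0}
\newcommand{\rQ}{\mathrel{\mathsf{Q}}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Solovay's partition theorem via bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Sacks and $\Eo$-large generic extensions of $\rL$, the
nonconstructible reals split into a definable pair of non-OD sets.
We give one short proof for both cases of this theorem of Solovay,
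Enayat and Kanovei. It uses no canonization of equivalence relations.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{int}

Suppose that a partition of a set $U$ into two parts is ordinal definable
(OD) as an unordered pair. Must the parts be OD? They must if $U$ has an
OD element, since that element singles out one of them. The next theorem
shows that they need not be if $U$ is the set of nonconstructible reals.

\begin{theorem}[Enayat and Kanovei \cite{EK}; the Sacks case is due to
Solovay]\label{mt}
Let $a\in\dn$ be Sacks generic or $\Eo$-large generic\footnote{Two reals
are $\Eo$-equivalent if they differ in finitely many digits. A Borel set
is \emph{$\Eo$-large} if the restriction of $\Eo$ to it is not smooth.
The forcing consists of the perfect $\Eo$-large sets.} over $\rL$.
In $\rL[a]$, some lightface $\Sigma^1_2$ equivalence relation $\rQ$ on
$\dn$ has exactly three classes: the set $\dn\cap\rL$, and two non-OD
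sets whose union is $\dn\setminus\rL$.
\end{theorem}

OD pairs of non-OD sets of reals were obtained in other models by Groszek
and Laver \cite{GL} and, with both sets countable, by Golshani, Kanovei
and Lyubetsky \cite{GKL}. Those pairs do not cover all nonconstructible
reals.

The only published proof of Theorem~\ref{mt} that we know is that of
\cite{EK}. It uses Silver's dichotomy in the Sacks case, and the
canonization theorem for Borel equivalence relations on $\Eo$-large sets
\cite[Theorem 7.1]{KSZ} in the other case. Each case has its own two
extension lemmas, transfinite construction and final verification.
Here both of those theorems and all four lemmas are replaced by
Lemma~\ref{key}, which needs only the pigeonhole principle and the Baire
category theorem. A single construction and a single verification then
serve both forcings.

\section{Outline of the proof}\label{out}

A connected bipartite graph determines its two sides, but does not say
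which is the first. We shall define a $\Sigma^1_2$ bipartite graph having
$\dn\setminus\rL$ as a connected component. Every forcing condition will
contain two adjacent generic reals, so neither side of this component
can be OD.

A \emph{graph} is a symmetric relation on $\dn$. Walks may repeat
vertices and may have length $0$. A \emph{coloring} is a map
$\dn\to\{0,1\}$, not necessarily definable, that gives different values
to adjacent vertices. A graph is \emph{bipartite} if it has no closed
walk of odd length or, equivalently, if it has a coloring. Each of its
components can then be colored in exactly two ways.

\begin{definition}
An \emph{embedding} is a continuous 1-1 map $\dn\to\dn$. For embeddings
$f,g$, let $E(f,g)$ be the graph that joins $f(z)$ to $g(z)$ for every
$z\in\dn$. A graph is \emph{thin} if it is the union of at most countably
many graphs $E(f,g)$.
\end{definition}

A thin graph is $\sigma$-compact and has countable components. Our graph
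will be the union of an increasing $\omega_1$-sequence of thin bipartite
graphs, constructed in $\rL$. The only problem is to keep adding edges
without creating an odd closed walk.

\begin{example}
Join two reals if they differ in exactly one digit. This graph is thin
and bipartite, but it is well known to have no Borel coloring. So we
cannot count on a Borel coloring to tell us which edges to add.
\end{example}

\section{Forcing facts used in the proof}\label{ing}

The material of this section is standard. Juxtaposition denotes
composition of maps and concatenation of strings, and $+$ is digitwise
addition modulo~$2$. If $S$ is a finite set of binary strings of equal
length and $u$ is a string or a real, then $Su=\{su:s\in S\}$. We write
$N_s$ for the set of reals extending $s$, and $N_S=\bigcup_{s\in S}N_s$.

A \emph{block map} is an embedding of the form
\[
 k(z)=u_0^{z(0)}\,u_1^{z(1)}\,u_2^{z(2)}\cdots,
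\]
where, for each $n$, the \emph{blocks} $u_n^0,u_n^1$ are distinct strings
of equal length. Its range is a \emph{block set}. Block maps preserve
$\Eo$ in both directions and are closed under composition. Every
translation $z\mapsto z+t$ is a block map. Block sets are $\Eo$-large,
and every $\Eo$-large Borel set contains a block set
\cite[Section 7.1]{KSZ}. This is the usual presentation of the
$\Eo$-large forcing by block sets.

Let $\PP\in\rL$ be either of the two forcings, and let $\dot a$ name its
generic real. By a \emph{chart} we mean any embedding in the Sacks case,
and a block map in the $\Eo$-large case. Maps and closed sets coded in
$\rL$ are reinterpreted in $\rL[a]$ by their codes. Note that
$\rL[f(z)]=\rL[z]$ for every embedding $f$ coded in $\rL$. In both cases:

\begin{itemize}
\item[(A)] The ranges of charts form a dense subset of $\PP$. If $h$ is a
chart and $k$ is a block map, then $hk$ is a chart.

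\item[(B)] If $h$ is a chart coded in $\rL$ and $a$ is $\PP$-generic over
$\rL$, then so is $h(a)$, and its generic filter contains $\ran h$.
Indeed, $Z\mapsto h[Z]$ is an isomorphism of $\PP$ onto the set of
conditions below $\ran h$.
\end{itemize}

\begin{lemma}[in $\rL$]\label{read}
If $X\in\PP$ forces $\dot b\in\dn\setminus\rL$, then there are a chart
$h$ and an embedding $f$ such that $\ran h\subseteq X$ and $\ran h$
forces $\dot b=f(h^{-1}(\dot a))$.
\end{lemma}

\begin{proof}
With $f$ merely continuous, this is the usual continuous reading of
names.\footnote{The fusion argument of Sacks \cite{Sa} works for block
sets as follows. Start with a block set $T\subseteq X$. At step $n$, let
$S$ consist of the $2^n$ concatenations of the blocks chosen so far.
Shrink $T$, once for each $s\in S$, until every condition
$sT=\{sz:z\in T\}$ decides $\dot b(n)$. This is possible because each
block subset of $sT$ is $sT'$ for a block set $T'\subseteq T$. Then
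remove the first pair of blocks from $T$ and call them $u_n^0,u_n^1$.
For the resulting block map $h$, the condition $\ran h$ forces that
$\dot b(n)$ is determined by the first $n$ digits of $h^{-1}(\dot a)$.}
As $\dot b$ is forced to be new, $f$ is constant on no $N_s$, so its
fibers are nowhere dense. It suffices to find a block map $k$ with $fk$
1-1, and to replace $h,f$ by $hk,fk$.

Let $S$ consist of the $2^n$ concatenations of the blocks chosen before
step $n$. Fix any real $x$. All reals $y$ outside a nowhere dense set
satisfy $f[Sx]\cap f[Sy]=\varnothing$; fix one. By continuity, $x$ and
$y$ have initial segments $u_n^0$ and $u_n^1$ of equal length such that
$N_{Su_n^0}$ and $N_{Su_n^1}$ have disjoint $f$-images. With these
blocks, $z(n)\ne z'(n)$ implies $fk(z)\ne fk(z')$.
\end{proof}

\section{Adding edges}\label{add}

The main lemma says that if enough edges of $E(f,g)$ can be added to a
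bipartite graph individually, then a block set of them can be added
together.

\begin{lemma}\label{key}
Let $G$ be a thin bipartite graph and let $f,g$ be embeddings. Suppose
that, for a somewhere dense set of reals $z$, no even walk in $G$ joins
$f(z)$ to $g(z)$. Then $G\cup E(fk,gk)$ is bipartite for some block
map~$k$.
\end{lemma}

\begin{proof}
Call $Z\subseteq\dn$ \emph{free} if some coloring of $G$ equals $0$ on
$f[Z]$ and $1$ on $g[Z]$. It suffices to find a free block set. We make
two observations.

\smallskip
(1) \emph{There are closed sets $C_n\subseteq\dn\times\dn$, $n<\omega$,
such that a set $Z$ is free iff $Z^2$ misses every $C_n$.}

On each component the color of one vertex can be chosen at will, and it
determines the other colors by parity. So $Z$ fails to be free iff, for
some $z,z'\in Z$ (possibly equal), there is an odd walk from $f(z)$ to
$f(z')$, an odd walk from $g(z)$ to $g(z')$, or an even walk from $f(z)$
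to $g(z')$. The set of such pairs $(z,z')$ is a countable union of
projections of $\sigma$-compact sets, hence is $\sigma$-compact.

\smallskip
(2) \emph{Among any $4^m+1$ free sets of size $m$, some two have a free
union.}

The images of these sets under $f$ and $g$ meet finitely many components.
Choose one of the two colorings of each such component by an independent
toss of a fair coin. Each of our sets $Z$ involves at most $2m$
components, so with probability at least $4^{-m}$ we get $0$ on $f[Z]$
and $1$ on $g[Z]$. These $4^m+1$ events cannot be pairwise disjoint.

\smallskip
For a finite set $S$ of strings of equal length, put
\[
 T(S)=\{z\in\dn: Sz\text{ is free}\}.
\]
This is a $G_\delta$ set by (1). Call $S$ \emph{good} if $T(S)$ is dense.
If $T(S)$ is dense in $N_w$, then $Sw$ is good. The hypothesis says that
$\{z\}$ is free for a somewhere dense set of $z$, so there is a good
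singleton $S_0=\{s\}$. Given a good $S_n$, we find distinct strings
$u_n^0,u_n^1$ of equal length such that
\[
 S_{n+1}=S_nu_n^0\cup S_nu_n^1\ \text{ is good}
 \quad\text{and}\quad
 (N_{S_{n+1}})^2\cap C_n=\varnothing. \tag{$*$}
\]

Let $m=|S_n|$, and let $u,v$ range over the strings of length $2m+1$.
Every $S_nu$ is good, so $\bigcap_uT(S_nu)$ is dense by the Baire
category theorem. By (2), this intersection is covered by the finitely
many sets $T(S_nu\cup S_nv)$ with $u\ne v$. Hence for one such
$S=S_nu\cup S_nv$, the set $T(S)$ is dense in some $N_w$. Pick
$z\in T(S)\cap N_w$. The finite set $(Sz)^2$ misses the closed set $C_n$.
After lengthening $w$ along $z$, we may therefore assume that
$(N_{Sw})^2$ misses $C_n$ too. Now $u_n^0=uw$ and $u_n^1=vw$
satisfy~$(*)$.

Finally, $\bigcap_nN_{S_n}$ is a block set (prefix $s$ to $u_0^0$ and
$u_0^1$), and it is free by $(*)$ and (1).
\end{proof}

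\begin{corollary}\label{step}
Let $G$ be a thin bipartite graph and let $h,f$ be embeddings. There are
block maps $k_0,k_1$ and $i\in\{0,1\}$ such that the graph
\[
 G\cup E(hk_0,hk_1)\cup E(hk_i,fk_0)
\]
is bipartite.
\end{corollary}

\begin{proof}
Fix a countable dense set $D\subseteq\dn$. As $h$ is 1-1 and the
components of $G$ are countable, there is a real $t$ such that $h(z)$ and
$h(z+t)$ lie in different components for all $z\in D$. Lemma~\ref{key}
gives block maps $p_0$ and $p_1=p_0+t$ such that $G'=G\cup E(hp_0,hp_1)$
is bipartite.

For every $z$, the reals $hp_0(z)$ and $hp_1(z)$ are adjacent in $G'$.
So for some $i\in\{0,1\}$, no even walk in $G'$ joins $hp_i(z)$ to
$fp_0(z)$. One value of $i$ works for a somewhere dense set of $z$. By
Lemma~\ref{key} again, $G'\cup E(hp_ik,fp_0k)$ is bipartite for some
block map $k$. Put $k_0=p_0k$ and $k_1=p_1k$.
\end{proof}

\section{Increasing system of graphs}\label{ise}

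We identify an embedding $f$ with its code
$\{(s,s'):f[N_s]\subseteq N_{s'}\}$. For a set $W$ of pairs of
embeddings, let $G(W)=\bigcup_{(f,g)\in W}E(f,g)$.

\begin{proposition}[in $\rL$]\label{seq}
There is a lightface $\Sigma^1_2$ set $W$ of pairs of embeddings such
that $G(W)$ is bipartite and, for all embeddings $h,f$, there are block
maps $k_0,k_1$ and $i\in\{0,1\}$ with
\[
 (hk_0,hk_1)\in W\quad\text{and}\quad(hk_i,fk_0)\in W .
\]
\end{proposition}

\begin{proof}
List all pairs of embeddings in the order $<_{\rL}$; the list has length
$\omega_1$. We define increasing countable sets $W_\alpha$ with
$G(W_\alpha)$ bipartite, starting from $W_0=\varnothing$. Apply
Corollary~\ref{step} to $G(W_\alpha)$ and the $\alpha$th pair $(h,f)$,
take the $<_{\rL}$-least suitable $(k_0,k_1,i)$, and add the two
displayed pairs to get $W_{\alpha+1}$. Take unions at limits, and let
$W=\bigcup_{\alpha<\omega_1}W_\alpha$. Increasing unions of bipartite
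graphs are bipartite, since walks are finite.

The absence of odd closed walks is a $\Pi^1_1$ property of any
enumeration of a countable set of pairs. Thus this is a $\Delta_1$
recursion, without parameters, over $\mathrm{HC}=\rL_{\omega_1}$. Hence
$W$ is $\Sigma_1$ over $\mathrm{HC}$, that is, $\Sigma^1_2$; see
\cite[Chapter 25]{Je}.
\end{proof}

\section{Proof of the main theorem}\label{mat}

Fix $W\in\rL$ as in Proposition~\ref{seq}. \textbf{We argue in $\rL[a]$.}
Let $G=G(W)$, as computed there, and let $U=\dn\setminus\rL$.

\begin{lemma}\label{fin}
The following hold in $\rL[a]$.
\begin{itemize}
\item[\rm(i)] $G$ is bipartite and lightface $\Sigma^1_2$.
\item[\rm(ii)] $U$ is a connected component of $G$.
\item[\rm(iii)] For every $X\in\PP$ there are adjacent reals $x_0,x_1$,
both $\PP$-generic over $\rL$ with $X$ in their generic filters, such
that $\rL[x_0]=\rL[x_1]=\rL[a]$.
\end{itemize}
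\end{lemma}

\begin{proof}
(i) An odd closed walk would use only finitely many pairs from $W$, so by
$\Sigma^1_1$ absoluteness there would be one in $\rL$. If a $\Sigma^1_2$
formula $\psi$ defines $W$ in $\rL$, then by Shoenfield's theorem the
$\Sigma^1_2$ formula ``$w\in\rL$ and $\psi(w)$'' defines it in $\rL[a]$.
Hence $G$ is $\Sigma^1_2$.

(ii) The ends $f(z),g(z)$ of an edge satisfy
$\rL[f(z)]=\rL[z]=\rL[g(z)]$, so no edge leaves $U$. It remains to
connect every real in $U$ to $a$. Let $X$ be any condition forcing
$\dot b\in\dn\setminus\rL$. Take $h,f$ from Lemma~\ref{read}, and then
$k_0,k_1,i$ from Proposition~\ref{seq}. The condition
$\ran hk_0\subseteq X$ forces that $\dot a=hk_0(z)$ and $\dot b=fk_0(z)$
for some $z$. The real $hk_i(z)$ is then adjacent to $\dot b$, and is
equal or adjacent to $\dot a$. So the conditions forcing that $\dot b$ is
connected to $\dot a$ are dense below any such $X$.

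(iii) In $\rL$, take a chart $h$ with $\ran h\subseteq X$, and block maps
$k_0,k_1$ with $(hk_0,hk_1)\in W$. By (A) and (B), the reals
$x_0=hk_0(a)$ and $x_1=hk_1(a)$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
Let $x\rQ y$ iff either $x,y\in\rL$ or an even walk in $G$ joins $x$ to
$y$. By Lemma~\ref{fin}, this is a $\Sigma^1_2$ equivalence relation. Its
classes are $\dn\cap\rL$ and the two sides $A,B$ of the component $U$,
both of which are nonempty by (iii). Say $a\in A$.

If one of $A,B$ is OD, then so is the other. Suppose then that
$A=\{x:\varphi(x)\}$, where $\varphi$ has only ordinal parameters. Some
$X\in\PP$ forces $\varphi(\dot a)$. Take $x_0,x_1$ as in (iii). For
$j=0,1$, the formula $\varphi(x_j)$ holds in $\rL[x_j]=\rL[a]$. Thus the
adjacent reals $x_0,x_1$ both lie on the side $A$, a contradiction.
\end{proof}

\section{Final remarks}\label{re}

\begin{remark}
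Sections \ref{add} and \ref{ise} do not mention the forcing. So one and
the same $\Sigma^1_2$ formula defines the required relation in both
extensions.
\end{remark}

\begin{remark}
The restriction of $\rQ$ to $U$ is $\Pi^1_2$: it holds of $x,y$ iff
$x,y\notin\rL$ and no odd walk joins them.
\end{remark}

\section{History of this result and its proof}\label{his}

Solovay announced the Sacks case, for an OD relation, in a 2002 message
to Enayat that is reproduced in \cite{EK}. The plan of a construction of
length $\omega_1$ that makes both classes meet every condition is his.
The $\Sigma^1_2$ bound and the $\Eo$-large case are from \cite{EK}. We
also follow that paper in running through the 1-1 maps coded in $\rL$,
and in moving generic reals by block maps. Its pairs of equivalence
relations correspond to our relations ``joined by a walk'' and ``joined
by an even walk''. The latter relation is a familiar tool for definable
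$2$-colorings; see, for example, \cite[Section 6]{CMT}.

Related constructions in $\rL$, which produce definable maximal
independent sets in Sacks extensions, are due to Schrittesser and
T\"ornquist \cite{ST} and Schilhan \cite{Sc}. The fusion in
Lemma~\ref{key} is in the style of Mycielski \cite{My} and of the
Glimm--Effros construction, and observation (2) is the classical volume
bound for disjoint subcubes of a finite cube. What this note adds is the
reduction of both cases of the theorem to Lemma~\ref{key}, and the use of
that bound in place of canonization.

\end{document}
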